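\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\T{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\pmax}{\pi_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Total variation cutoff and ultrametric Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the families of bounded degree graphs on which, after arbitrary trees of bounded degree are attached, the product condition implies cutoff for simple random walk. They are exactly the families whose Green's functions are ultrametric up to constants, or equivalently satisfy a Harnack inequality on their level sets. For these families we compute the mixing time up to an error of order $\sqrt{\trel\tmix}$. They include trees and the tori of every dimension $d\geq 2$.
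\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J10, 31C20.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph and let $\pi$ be a probability measure charging every vertex. The $\pi$-walk is the continuous time chain $X$ that moves from $u$ to each neighbour at rate $1/\pi(u)$. It is reversible with respect to $\pi$. Up to a linear change of time, $\pi$-walks are simple random walks with an arbitrary mean delay at each vertex, and simple random walk itself is the case $\pi\propto\deg$. Writing $P_t$ for the transition kernel and $\|\cdot\|$ for the total variation distance, we set
\[
d_x(t)=\|P_t(x,\cdot)-\pi\|,\qquad \tmix(\epsilon)=\inf\{t\geq0:\max_x d_x(t)\leq\epsilon\},\qquad \tmix=\tmix(1/4).
\]
The relaxation time $\trel$ is the inverse of the spectral gap. A sequence of chains has cutoff if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all $0<\epsilon<1$, and it satisfies the product condition if $\trel=o(\tmix)$.

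The product condition is necessary for cutoff, and Peres conjectured in 2004 that it is sufficient in many natural classes. This was proved for birth and death chains by Ding, Lubetzky and Peres~\cite{DLP}. Peres and Sousi~\cite{PS} found the first trees with cutoff, by attaching binary trees to a path. Basu, Hermon and Peres~\cite{BHP} then proved that the product condition is sufficient on all trees. Examples of Aldous and Pak show that it is not sufficient in general (see~\cite[Chapter~18]{LPW}). The problem of deciding for which families of graphs it is sufficient is raised in~\cite{BHP} and in~\cite[Question~6.3]{GNS}; see also~\cite[Problem~1.2]{Salez}.

In this paper we solve that problem for bounded degree graphs to which trees may be attached, as they are in~\cite{PS}. Fix $D\geq2$ and let $\GG$ be a family of finite connected graphs with degrees at most $D$. Let $\GG^*$ consist of all graphs with degrees at most $D+2$ that are obtained by attaching disjoint finite trees to the vertices of a graph in $\GG$.

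The answer is given in terms of Green's function
\[
g(x,y)=\int_0^\infty\Big(\frac{P_t(x,y)}{\pi(y)}-1\Big)\,dt=\E_\pi[\tau_y]-\E_x[\tau_y],
\]
where $\tau_y$ is the hitting time of $y$. Let $\pmax=\max_x\pi(x)$ and $\theta=\tmix+\pmax$. We say that $G$ is \emph{$K$-ultrametric} if for every $\pi$ and all vertices $x,y,z$
\begin{equation}\label{eq:U}
\min\{g(x,y),\,g(x,z)\}\leq K\big(g(y,z)^++\theta\big).
\end{equation}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Along every sequence of graphs in $\GG^*$, the product condition implies cutoff for simple random walk.
\item[(b)] For each $0<\epsilon<1$ there is $c_\epsilon$ such that every $\pi$-walk on a graph in $\GG^*$ satisfies
\[
\Big|\tmix(\epsilon)-\max_x\sum_y\pi(y)g(x,y)^+\Big|\leq c_\epsilon\sqrt{\trel\tmix}.
\]
\item[(c)] There is $K$ such that every graph in $\GG$ is $K$-ultrametric.
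\item[(d)] There is $K$ such that for all $G\in\GG$, all $\pi$ and $x$, and all $r\geq16\theta$, every $h\geq0$ which is harmonic in $\{g(x,\cdot)>r\}$ satisfies $\max h\leq K\min h$ on $\{g(x,\cdot)>Kr\}$.
\end{enumerate}
\end{theorem}

In particular there is a dichotomy. Either the product condition fails to imply cutoff on $\GG^*$, or it implies cutoff for all delays, with the window $\sqrt{\trel\tmix}$ that appears in~\cite{DLP,PS}. By Chen and Saloff-Coste~\cite{CS}, statement (a) is unchanged if we use the lazy walk in discrete time.

To pass from (c) to (b) we show that the time needed to leave a level set of $g$ is concentrated. This is done in Section~\ref{sec:concentration}, and Section~\ref{sec:trees} shows that (c) survives the attaching of trees. The converse is the main part of the proof. In Section~\ref{sec:delays} we turn any bounded harmonic function whose final value is partly decided many scales in advance into a graph without cutoff. In Section~\ref{sec:harmonic} we deduce~\eqref{eq:U} from the absence of such functions.

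\begin{remark}\rm{
The construction in Section~\ref{sec:delays} combines the idea behind Aldous's example, namely two routes of different durations, with the decorated path of~\cite{PS}. Particular bounded degree graphs satisfying the product condition without cutoff were built in~\cite{LS,HP}. Deriving a Harnack inequality from a three point inequality for Green's function is a known method in potential theory; see~\cite{HN}. The use of a maximal function to pass from a hitting time to a fixed time comes from~\cite{BHP}. A different approach to the conjecture of Peres, which strengthens the product condition instead of restricting the graphs, is taken in~\cite{PedSal}.
}
\end{remark}

When $\GG$ consists of a single point, Theorem~\ref{thm:main} recovers the result of~\cite{BHP} for unweighted trees of bounded degree. The next theorem, proved in Section~\ref{sec:tori}, decides some other cases.

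We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on the family $\GG$, but never on the graph, the measure $\pi$ or the vertices involved.

\begin{theorem}\label{thm:examples}
The tori $\{\Z_n^d:n\geq3\}$ satisfy the conditions of Theorem~\ref{thm:main} if and only if $d\geq2$. If $\GG$ is any family satisfying these conditions, then there is $\alpha>0$ such that simple random walk with jump rate $1$ has mixing time $\gtrsim|V|^\alpha$ on every graph in $\GG$ with $|V|\geq2$.
\end{theorem}

Thus on a torus of fixed dimension $d\geq2$ with arbitrary delays, cutoff is equivalent to the product condition. On the other hand, every family of expanders can be decorated with trees so that the product condition holds and cutoff fails. The freedom to attach trees is essential for our converse. In particular we do not decide the conjecture that transitive expanders have cutoff.

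\section{Concentration of the exit time}\label{sec:concentration}

Let $G$ have at least two vertices and degrees at most $D$, and fix $\pi$. Define
\[
T=8\theta,\qquad k(x,y)=g(x,y)+2T,\qquad B_x(r)=\{y:k(x,y)>r\},\qquad \Lambda=D+1.
\]
We write $g_x=g(x,\cdot)$ and $k_x=k(x,\cdot)$.

\begin{lemma}\label{lem:variance}
If $G$ is $K$-ultrametric and $r\geq4T$, then the exit time $\tau$ of $B_x(r)$ satisfies
\[
\Var_x(\tau)\lesssim\trel\tmix.
\]
\end{lemma}

Before proving the lemma we collect some standard estimates, which do not use~\eqref{eq:U}. Let
\[
\Delta f(u)=\sum_{v\sim u}(f(v)-f(u)),\qquad \EE(f,f')=-\sum_u f(u)\Delta f'(u),\qquad \EE(f)=\EE(f,f).
\]
The generator of the $\pi$-walk is $Lf=\Delta f/\pi$, and $\trel=\sup\Var_\pi(f)/\EE(f)$. A function $h$ is harmonic in $B$ if $\Delta h=0$ on $B$.

\begin{claim}\label{cl:basic}
\begin{enumerate}
\item[(i)] We have $\trel\leq2\tmix$, $\pi(|g_x|)\leq4\tmix$, $g\geq-6\tmix$ and $P_T(x,\cdot)\geq\pi/2$. The exit time of a set of measure at most $1/2$ has mean at most $4\tmix$.
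\item[(ii)] We have $k\geq T$, $k\asymp g^++\theta$, $\Delta k_x=\pi-\delta_x$ and $\pi(B_x(r))\leq2T/r$. The function $k_x$ is maximal at $x$, and $k_x(v)\leq\Lambda k_x(u)$ whenever $u\sim v$.
\item[(iii)] If $f$ vanishes on a set of measure at least $1/2$, then $\pi(f^2)\leq2\trel\EE(f)$.
\end{enumerate}
\end{claim}

\begin{proof}[{\bf Proof}]
Let $\bar d(t)=\max_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|$. Part (i) follows from the inequalities
\[
e^{-t/\trel}\leq\bar d(t),\qquad d_x(j\tmix)\leq\bar d(j\tmix)\leq2^{-j},\qquad P_{2t}(x,y)\geq(1-\bar d(t))^2\pi(y),
\]
for which see~\cite{LPW}. Integrating the heat equation gives $\Delta g_x=\pi-\delta_x$, so $k_x$ is strictly subharmonic off $x$. Also $\sum_{v\sim u}k_x(v)\leq Dk_x(u)+\pi(u)$ and $\pi(u)\leq T\leq k_x(u)$. Since $\pi(k_x)=2T$, Markov's inequality completes (ii). In (iii), Cauchy--Schwarz gives $\pi(f)^2\leq\pi(f^2)/2$.
\end{proof}

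After changing $K$, condition~\eqref{eq:U} is therefore equivalent to
\begin{equation}\label{eq:Uk}
\min\{k(x,y),k(x,z)\}\leq Kk(y,z),
\end{equation}
where necessarily $K\geq1$. Similarly, (d) is equivalent to the same statement for the sets $B_x(r)$ and $B_x(Kr)$ with $r\geq4T$.

The local time $\ell_t(v)$ is the time spent at $v$ up to time $t$, divided by $\pi(v)$. Given $B$ with $\pi(B)\leq1/2$, let $\tau$ be its exit time, let $\omega_a$ be the law of $X_\tau$ under $\P_a$, and let $g_B(a,b)=\E_a[\ell_\tau(b)]$. The kernel $g_B$ is symmetric. We use matrix notation, so that $g_Bf(a)=\sum_bg_B(a,b)f(b)$ and $\omega_ak(b)=\sum_u\omega_a(u)k(u,b)$. Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
f(a)-\omega_a(f)=-g_B\Delta f(a).
\end{equation}
Taking $f=k_b$ we get
\begin{equation}\label{eq:sweep}
\omega_ak(b)=k(a,b)-g_B(a,b)+\E_a[\tau].
\end{equation}
Since $\E_a[\tau]\leq T\leq k$, this shows in particular that $g_B\leq k$.

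\begin{claim}\label{cl:harnack}
Assume~\eqref{eq:Uk} and set $M=2K^2\Lambda$. If $r\geq4T$, then the exit laws of $B=B_x(r)$ satisfy $\omega_y\asymp\omega_{y'}$ for all $y,y'\in B_x(M^2r)$. Hence (c) implies (d).
\end{claim}

\begin{proof}[{\bf Proof}]
Let $y\in B_x(M^2r)$. If $k(x,b)\leq\Lambda Mr$, then $Kk(x,b)<k(x,y)$, and so~\eqref{eq:Uk} forces $k(y,b)\leq Kk(x,b)$. In particular $k(y,b)\leq Kr$ for $b\notin B$.

Let $z\in B'=B_x(Mr)$ have a neighbour outside $B'$. Then $Mr<k(x,z)\leq\Lambda Mr$, and hence $Mr/K\leq k(y,z)\leq K\Lambda Mr$. By~\eqref{eq:sweep},
\[
\frac{Mr}{2K}\leq k(z,y)-\omega_zk(y)\leq g_B(y,z)\leq K\Lambda Mr.
\]
Decomposing the path at its last visit to $B'$ before $\tau$ gives
\[
\omega_y(b)=\sum_{z\in B'}g_B(y,z)\sum_{v\sim z,\,v\notin B'}\P_v(X_\tau=b,\ X\text{ avoids }B'\text{ before }\tau).
\]
The inner sum does not depend on $y$, and the claim follows.
\end{proof}

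Let $\bar B$ denote $B$ together with its neighbours. Under (d), the exit laws of $B_x(r)$ from any two points of $B_x(Kr)$ are within distance $1-1/K$, and $\bar B_x(\Lambda Kr)\subseteq B_x(Kr)$. So there are constants $Q\geq2$ and $\lambda<1$ such that, for $r\geq4T$ and $h$ harmonic in $B_x(r)$,
\begin{equation}\label{eq:osc}
\osc_{\bar B_x(Qr)}h\leq\lambda\osc_{\bar B_x(r)}h,\qquad\text{and}\qquad h\lesssim h(x)\ \text{ on }\bar B_x(Qr)\ \text{ if }h\geq0.
\end{equation}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:variance}}]
Let $r_j=Q^jr$ and let $\tau_j$ be the exit time of $B_j=B_x(r_j)$. These sets are eventually empty, so $\tau=\sum_{j\geq0}\xi_j$, where $\xi_j=\tau_j-\tau_{j+1}$. The expected local time at $y$ during $[\tau_{j+1},\tau_j]$ is
\[
g_{B_j}(x,y)-g_{B_{j+1}}(x,y)=\E_y\big[g_{B_j}(X_{\tau_{j+1}},x)\big]\leq r_{j+1}.
\]
Setting $\phi(y)=\E_y[\tau_j]$, the Markov property gives $\E_x[\xi_j^2]\leq2r_{j+1}\pi(\phi)$. We have $\EE(\phi)=\pi(\phi)$, so by Cauchy--Schwarz and Claim~\ref{cl:basic}
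\[
\pi(\phi)^2\leq\pi(B_j)\pi(\phi^2)\leq2\trel\,\pi(B_j)\pi(\phi).
\]
Since $\sum_jr_j\mathbf 1_{B_j}\leq2k_x\mathbf 1_{B_0}\leq4g_x^+$, we obtain
\begin{equation}\label{eq:second}
\sum_j\E_x[\xi_j^2]\leq4Q\trel\sum_jr_j\pi(B_j)\lesssim\trel\tmix.
\end{equation}

We next bound the covariances. Let $i\geq j+2$ with $B_i\neq\emptyset$. The function $h_j(y)=\E_y[\xi_j]$ is nonnegative and harmonic in $B_{j+1}$. The variable $\xi_i$ is determined at time $\tau_i$, and the conditional mean of $\xi_j$ at that time is $h_j(X_{\tau_i})$. Hence by~\eqref{eq:osc}
\[
|\Cov_x(\xi_i,\xi_j)|\leq\E_x[\xi_i]\osc_{\bar B_i}h_j\lesssim\lambda^{i-j-2}\,\E_x[\xi_i]\,\E_x[\xi_j].
\]
Using Cauchy--Schwarz when $|i-j|\leq1$, we get $\Var_x(\tau)\lesssim\sum_j\E_x[\xi_j^2]$, and~\eqref{eq:second} finishes the proof.
\end{proof}

The walk need not be close to stationarity at time $\tau$. The next claim will show that it is close shortly afterwards.

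\begin{claim}\label{cl:maximal}
For every $f$ and $s\geq2\trel$ there is a function $f^*$ such that $|P_tf-\pi(f)|\leq f^*$ for all $t\geq s$, and
\[
\pi\big((f^*)^2\big)\leq e^{-2s/\trel}\Var_\pi(f),\qquad \EE(f^*)\leq\trel^{-1}e^{-2s/\trel}\Var_\pi(f).
\]
\end{claim}

\begin{proof}[{\bf Proof}]
Take $f^*=\int_s^\infty|LP_tf|\,dt$ and let $\gamma=1/\trel$. For $t\geq s$ the functions $ue^{-ut}$ and $u^{3/2}e^{-ut}$ decrease on $[\gamma,\infty)$. By the spectral theorem,
\[
\pi\big((LP_tf)^2\big)\leq\gamma^2e^{-2\gamma t}\Var_\pi(f),\qquad \EE(|LP_tf|)\leq\EE(LP_tf)\leq\gamma^3e^{-2\gamma t}\Var_\pi(f).
\]
Now apply the triangle inequality to the square roots of the left hand sides.
\end{proof}

\begin{lemma}\label{lem:window}
If $G$ is $K$-ultrametric, then every $\pi$-walk on $G$ satisfies the estimate in (b), with $c_\epsilon$ depending only on $\epsilon$, $K$ and $D$.
\end{lemma}

\begin{proof}[{\bf Proof}]
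Fix $\epsilon\leq1/2$; in this proof constants may depend on it. Let $W=\sqrt{\trel\tmix}$, $r=4T/\epsilon$ and $B=B_x(r)$, and write $\omega=\omega_x$. The function $g\omega$ satisfies $-\Delta(g\omega)=\omega-\pi$, and $\EE(g\omega)=\omega g\omega\leq r+T$ by~\eqref{eq:sweep}. Therefore
\[
\omega(f^*)=\pi(f^*)+\EE(f^*,g\omega)\leq\pi(f^*)+\sqrt{2r\,\EE(f^*)}.
\]
Let $f$ take values in $[0,1]$. Then $\Var_\pi(f)\leq1-\pmax$, and testing with the indicator of a vertex gives $\pmax(1-\pmax)\leq D\trel$. So $r\Var_\pi(f)\lesssim\tmix$, and Claim~\ref{cl:maximal} yields
\[
\omega(f^*)\lesssim(W/\trel)\,e^{-s/\trel}\lesssim W^2/s^2.
\]
By the strong Markov property, $|P_{t+s}f(x)-\pi(f)|\leq\P_x(\tau>t)+\omega(f^*)$. In the other direction, $d_x(t)\geq\P_x(\tau>t)-\pi(B)$. Lemma~\ref{lem:variance} and Chebyshev's inequality now give, for $s\geq2\trel$,
\begin{equation}\label{eq:twosided}
d_x(\E_x[\tau]+2s)\lesssim W^2/s^2,\qquad d_x(\E_x[\tau]-s)\geq1-\epsilon/2-O(W^2/s^2),
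\end{equation}
where the second bound requires $s\leq\E_x[\tau]$. Thus $\tmix(\epsilon)$ and $\tmix(1-\epsilon)$ are both within $O(W)$ of $\max_x\E_x[\tau]$.

It remains to evaluate the mean. By~\eqref{eq:twosided},
\[
\pi(g_x^+)\leq\int_0^\infty d_x(t)\,dt\leq\E_x[\tau]+O(W).
\]
Since $g_B\leq k$, we also have $\E_x[\tau]\leq\pi(g_x^+)+2T\pi(B)$. The function $f=\min\{(k_x-4T)^+,4T\}$ equals $4T$ on $B$, and $\EE(f)\leq\EE(f,k_x)=f(x)-\pi(f)\leq4T$. So Claim~\ref{cl:basic}(iii) gives $2T\pi(B)\leq\trel$, which completes the proof.
\end{proof}

\section{Attaching trees}\label{sec:trees}

\begin{lemma}\label{lem:trees}
If (c) holds, then there is $K'$ such that every graph in $\GG^*$ is $K'$-ultrametric.
\end{lemma}

The effective resistance is $R(x,y)=g(x,x)+g(y,y)-2g(x,y)$. Averaging over $\pi$ inverts this relation:
\begin{equation}\label{eq:resistance}
2g(x,y)=R\pi(x)+R\pi(y)-R(x,y)-\pi R\pi.
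\end{equation}
We will use the following theorem of Aldous~\cite{Aldous}; see also~\cite[Theorem~4.6]{AF}. For all reversible chains in continuous time, with universal constants,
\begin{equation}\label{eq:aldous}
t_*:=\max_{x,z}\pi(|g_x-g_z|)=\max_{x,z}\sum_y\pi(y)\big|\E_x[\tau_y]-\E_z[\tau_y]\big|\asymp\tmix.
\end{equation}
Neither this nor Claim~\ref{cl:basic}(i) needs a bound on the degrees.

\begin{claim}\label{cl:fourpoint}
Suppose that for all vertices $x,y,z,a$
\[
R(y,z)+R(x,a)\leq\max\{R(x,y)+R(z,a),\ R(x,z)+R(y,a)\}+2\delta,
\]
as is the case on a tree with $\delta=0$. Then $g(y,z)\geq\min\{g(x,y),g(x,z)\}-t_*-\delta$.
\end{claim}

\begin{proof}[{\bf Proof}]
When the hypothesis is written in terms of $g$ the diagonal terms cancel, and we get
\[
g(y,z)+g_x(a)\geq\min\{g(x,y),g(x,z)\}+\min\{g_y(a),g_z(a)\}-\delta.
\]
Average over $a$ with respect to $\pi$, using that $g_x$, $g_y$ and $g_z$ have mean zero.
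\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:trees}}]
Let $H\in\GG^*$ be obtained from $G\in\GG$, and let $\pi$ be a measure on $H$. Write $p(x)$ for the vertex of $G$ closest to $x$. Let $\T$ be the tree obtained from $H$ by contracting $G$ to a point $o$. Resistance in $H$ is the sum of the resistances between the projections to $G$ and to $\T$. So~\eqref{eq:resistance} gives $g=g_1+g_2$, where $g_1$ and $g_2$ are the Green's functions of $G$ and $\T$ for the projections of $\pi$, viewed as kernels on $H$.

For $x,z\in G$ we have $g_x-g_z=g_1(x,\cdot)-g_1(z,\cdot)$. Hence the parameter~\eqref{eq:aldous} is at most $t_*$ for $g_1$, and at most $2t_*$ for $g_2$. Both projected walks therefore have mixing time $O(\tmix)$, and $g_1,g_2\geq-O(\tmix)$.

We also need that the mass $m$ of any fibre of $p$ is $O(\theta)$. Root the fibre at its vertex in $G$, and take a deepest vertex whose subtree has mass greater than $m/2$. The subtree of each of its children has mass at most $1/2$, and so at most $2\trel$ by Claim~\ref{cl:basic}(iii). Thus $m/2\leq\pmax+2(D+2)\trel$.

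It follows from (c) and Claim~\ref{cl:fourpoint} that $g_1$ and $g_2$ each satisfy~\eqref{eq:U}, with a bounded constant and with the $\theta$ of $H$. Let $s=\min\{g(x,y),g(x,z)\}$. We may assume that $s/\theta$ is large, and it is enough to show that $g_i(y,z)\gtrsim s$ for some $i$. This is immediate if the same kernel is at least $s/2$ at both $(x,y)$ and $(x,z)$. By symmetry we are left with the case
\[
g_1(x,y)\geq s/2\qquad\text{and}\qquad g_2(x,z)\geq s/2.
\]
If $p(x)=p(z)$, then $g_1(z,y)=g_1(x,y)$ and we are done. Otherwise $o$ lies on the path from $z$ to $x$ in $\T$. Crossing an edge $e$ of $\T$ into a side of mass $m_e$ changes $g_2(z,\cdot)$ by $1-m_e$ if that side contains $z$, and by $-m_e$ if it does not. Hence
\[
g_2(z,o)\geq s/2\qquad\text{and}\qquad g_2(z,y)\geq s/2-\sum_em_e,
\]
where the sum is over the path from $o$ to $y$. This sum equals $\E_y[\tau_{p(y)}]$. Since $g_1(x,\cdot)\geq s/2$ on the fibre of $y$ and $\pi(|g_1(x,\cdot)|)\lesssim\tmix$, that fibre has mass at most $1/2$. So the sum is at most $4\tmix$, as required.
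\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}} (sufficiency)]
Lemma~\ref{lem:trees}, together with Lemma~\ref{lem:window} for the degree bound $D+2$, shows that (c) implies (b). Under the product condition, (b) gives $\tmix(\epsilon)\sim\tmix$ for every $\epsilon$, which is (a).
\end{proof}

\section{Delays}\label{sec:delays}

In this section we show that (a) restricts the fluctuations of bounded harmonic functions.

\begin{lemma}\label{lem:nofork}
Assume (a). For every $\epsilon>0$ there is $M\geq2$ such that the following holds for all $G\in\GG$, all $\pi$ and $x$, and all $r\geq4T$. If $h:V\to[-1,1]$ is harmonic in $B_x(r)$ and $\sigma$ is the exit time of $B_x(Mr)$, then
\[
\Var_y(h(X_\sigma))\leq\epsilon\qquad\text{for all }y.
\]
\end{lemma}

Suppose that the conclusion fails for some $\epsilon$. Then there is a sequence of examples $(G,\pi,x,r,h,y)$ with $M\to\infty$, $y\in B_x(Mr)$ and variance greater than $\epsilon$. Replacing $(r,M)$ by $(\sqrt Mr,\sqrt M)$, we may also assume that $r/T\to\infty$. All limits in this section are taken along this sequence. Let $B=B_x(r)$, with exit time $\tau$, and define
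\[
\rho=Mr/\Lambda,\qquad q=r+\min\{k_x,\rho\},\qquad \psi=\log(q/r),\qquad J=\log(1+\rho/r).
\]
Then $0\leq\psi\leq J$ and $J\to\infty$. Moreover $\psi=J$ on $\bar B_x(Mr)$, and $\psi\leq\log2$ outside $B$. Set
\[
w(u)=\sum_{v\sim u}\Big(\frac{q(v)}{q(u)}-1-\log\frac{q(v)}{q(u)}\Big),\qquad \mu(u)=(2+h(u))\,w(u).
\]
The delays $w$ make $\psi$ decrease at unit speed, and the factor $2+h$ makes this speed depend on the route. The ratios $q(v)/q(u)$ lie in $[1/\Lambda,\Lambda]$, so
\begin{equation}\label{eq:w}
w(u)\asymp\sum_{v\sim u}(\psi(v)-\psi(u))^2\asymp\sum_{v\sim u}\big(1-\sqrt{q(v)/q(u)}\big)^2\lesssim1.
\end{equation}
Truncating $k_x$ from above preserves the inequality $\Delta k_x\leq\pi$. Hence $\nu=\pi-\Delta q$ is nonnegative, and
\begin{equation}\label{eq:psi}
-\Delta\psi=w+\nu/q-\pi/q.
\end{equation}

The first claim is a Hardy inequality, proved by the usual ground state substitution (see for instance~\cite{KPP}).

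\begin{claim}\label{cl:hardy}
For every $f$ we have $\sum_u\mu(u)f(u)^2\lesssim\EE(f)+\pi(f^2)/r$. In particular $\mu(V)\lesssim1/r$.
\end{claim}

\begin{proof}[{\bf Proof}]
For $u\sim v$ let $a_{uv}=\sqrt{q(v)/q(u)}$. Since $a_{uv}a_{vu}=1$,
\[
(f(u)-f(v))^2\geq(1-a_{uv})f(u)^2+(1-a_{vu})f(v)^2.
\]
Sum this over the edges. For each $u$ we have
\[
2\sum_{v\sim u}(1-a_{uv})=\sum_{v\sim u}(1-a_{uv})^2-\frac{\Delta q(u)}{q(u)}\geq\sum_{v\sim u}(1-a_{uv})^2-\frac{\pi(u)}r,
\]
and the claim follows from~\eqref{eq:w}.
\end{proof}

\begin{claim}\label{cl:spread}
Let $S=\sum_u\mu(u)\ell_\tau(u)$. Then $\E_z[S]=(2+h(z))\psi(z)+O(\sqrt J)$ for all $z$. Along a subsequence, the law of $S/J$ under $\P_y$ converges to a law which is not a point mass.
\end{claim}

\begin{proof}[{\bf Proof}]
If $\nu(u)>0$, then $k_x>\rho$ at $u$ or at one of its neighbours, and so $q(u)\geq(r+\rho)/\Lambda$. By~\eqref{eq:dynkin} we have $g_B\nu\leq T+\rho$. Hence $g_B(\nu/q)\leq\Lambda$, and also $g_B(\pi/q)\leq T/r\leq1$. Applying~\eqref{eq:dynkin} to $\psi$ and using~\eqref{eq:psi}, we get $g_Bw\leq J+1$.

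On $B$ we have
\[
-\Delta\big((2+h)\psi\big)=-(2+h)\Delta\psi-\Gamma,\qquad \Gamma(u)=\sum_{v\sim u}(h(v)-h(u))(\psi(v)-\psi(u)).
\]
Also $\sum_{v\sim u}(h(v)-h(u))^2=\Delta(h^2)(u)$ on $B$, and $g_B\Delta(h^2)\leq1$. So Cauchy--Schwarz and~\eqref{eq:w} give $g_B|\Gamma|\lesssim\sqrt J$. The formula for $\E_z[S]=g_B\mu(z)$ now follows from~\eqref{eq:dynkin} applied to $(2+h)\psi$.

Let $Z=h(X_\sigma)-h(y)$, which is bounded and has mean zero. Since $\mu$ vanishes on $B_x(Mr)$ and $\psi(X_\sigma)=J$, the Markov property at $\sigma$ gives
\[
\E_y[SZ]=J\,\E_y[Z^2]+O(\sqrt J)\geq\epsilon J-O(\sqrt J).
\]
The Markov property also gives $\E_y[S^2]\leq2\max_z\E_z[S]^2\lesssim J^2$. So $S/J$ is uniformly integrable, and no subsequence of it can converge to a constant.
\end{proof}

We now construct a graph $H\in\GG^*$. It depends on two integers. For each example in our sequence we first choose $N_0$, and then $N$, as large as the estimates below require.

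Attach to $y$ a path of length $n_I$, where $I=\lceil4J\rceil$ and $n_i=2^iN_0$. As in~\cite{PS}, we name its vertices by their distance from $y$, and we give $n_i$ the mass $\mu'(n_i)=1/n_i$ for $1\leq i\leq I$. The purpose of this path is to make the slowest starting point lead through $y$. We call $G$ together with the path the skeleton, and on it we set
\[
m=\pi/T+\mu+\mu'.
\]
Then $m(v)\lesssim1$ for every $v$. By Claim~\ref{cl:hardy}, the total mass of $\mu+\mu'$ is $O(1/r)=o(1/T)$.

To each vertex $v$ of the skeleton with $m(v)>0$ we join, by a single edge, the root of a binary tree $\T_v$ which has $\lceil Nm(v)/2\rceil$ vertices and all levels but the last full. This defines $H$. Let $Y$ be simple random walk on $H$ with jump rate $N$. It crosses each edge at $u$ at rate $1/m_H(u)$, where $m_H=\deg/N$, and we normalise its local times by $m_H$. The total mass $\widetilde m(v)$ of $\T_v\cup\{v\}$ satisfies
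\[
m(v)\leq\widetilde m(v)\leq m(v)+O(1/N).
\]
In particular $m_H(H)=(1+o(1))/T$.

\begin{claim}\label{cl:relax}
The relaxation time of $Y$ is $O(1)$. Moreover, every $f$ on $H$ satisfies
\begin{equation}\label{eq:trace}
\pi(f^2)/T\lesssim\sum_um_H(u)f(u)^2+\EE(f).
\end{equation}
\end{claim}

\begin{proof}[{\bf Proof}]
The mean time to reach $v$ from a vertex of $\T_v$ is the sum of the masses of the subtrees along the way, which is $O(\widetilde m(v))=O(1)$. This also bounds the inverse of the lowest Dirichlet eigenvalue of $\T_v$. Hence
\begin{equation}\label{eq:treepoincare}
\sum_v\sum_{u\in\T_v}m_H(u)(f(u)-f(v))^2\lesssim\EE(f).
\end{equation}
Since $\pi/T\leq\widetilde m$, this proves~\eqref{eq:trace}.

For large $N$, by~\eqref{eq:treepoincare} it remains to show that $\sum_vm(v)f(v)^2\lesssim\EE(f)$ whenever $\pi(f)=0$. The contribution of $\pi/T+\mu$ is bounded by Claim~\ref{cl:hardy}, because $\pi(f^2)\leq T\EE(f)$. Let $\EE_j$ be the energy of $f$ on the segment of the path that ends at $n_j$ and starts at $n_{j-1}$, or at $y$ if $j=1$. Then
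\[
\frac{|f(n_i)-f(y)|}{\sqrt{n_i}}\leq\sum_{j\leq i}2^{-(i-j)/2}\sqrt{\EE_j}.
\]
Young's inequality gives $\sum_if(n_i)^2/n_i\lesssim\EE(f)+f(y)^2/N_0$. Finally $f(y)^2\leq|V|\EE(f)$, and we take $N_0\geq|V|$.
\end{proof}

\begin{claim}\label{cl:eta}
Let $\eta$ be the hitting time of $V\setminus B$ by $Y$. There are constants $0<a_1<a_2$ and $0<p<1$ such that, along a subsequence,
\[
\min_{z\in H}\P_z(\eta\leq a_1J)\geq p\qquad\text{and}\qquad\P_{n_I}(\eta>a_2J)\geq p.
\]
\end{claim}

\begin{proof}[{\bf Proof}]
Measured in local time, every edge at the current vertex is crossed at rate $1$. So the trajectory of $Y$ on $G$, recorded with its local times, has the same law as that of the $\pi$-walk. Given the trajectory on the skeleton, the excursions into $\T_v$ form a Poisson process of rate $1$ in the local time at $v$. Their durations have mean $m_H(\T_v)$. By the hitting time bound in Claim~\ref{cl:relax}, they have second moment $O(\widetilde m(v)^2)$. Thus, starting from the skeleton, $A=\sum_v\widetilde m(v)\ell_\eta(v)$ satisfies
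\[
\E[\eta]=\E[A]\qquad\text{and}\qquad\E[(\eta-A)^2]\lesssim\E[A].
\]

Start from $n_I$, and let $L_i$ be the local time at $n_i$ before $y$ is hit. Green's function of the path killed at $y$ is $\min\{a,b\}$. So $\E[L_i]=n_i$ and $\E[L_iL_j]=(n_i+n_j)\min\{n_i,n_j\}$. It follows that $S'=\sum_iL_i/n_i$ has mean $I$ and variance $\sum_{i,j}2^{-|i-j|}\leq3I$.

The difference $A-S'-S$ is nonnegative and has mean $O(1)$. Indeed $\pi/T$ contributes at most $1$, the returns to the path contribute at most $g_B(y,y)/N_0$, and the contribution of $\widetilde m-m$ vanishes as $N\to\infty$. Therefore $\eta/J-4-S/J\to0$ in probability. By Claim~\ref{cl:spread} we can choose $4<a_1<a_2$ so that $\P_{n_I}(\eta\leq a_1J)$ and $\P_{n_I}(\eta>a_2J)$ are both bounded below.

From any other vertex of the path, $\eta$ is stochastically smaller. From $z\in V$ we have $\E_z[\eta]\leq3J+O(\sqrt J)$, so $\P_z(\eta\leq4J)\geq1/5$ eventually. Starting inside a tree $\T_v$ adds a time of mean $O(1)$, which we absorb by slightly increasing $a_1$.
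\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:nofork}}]
Let $\pi_H$ be the stationary law of $Y$, and let $d_H(t)$ be its worst case distance from $\pi_H$. Started from $n_I$, the walk stays until time $\eta$ in the path, the set $B$ and the trees attached to them. This region has $m_H$-mass $\pi(B)/T+o(1/T)=o(1/T)$. Hence by Claim~\ref{cl:eta}
\begin{equation}\label{eq:lower}
d_H(a_2J)\geq p-o(1).
\end{equation}

For the upper bound, let $\eta'$ be the first time after $\eta$ at which $\sum_{v\in V}\pi(v)\ell_t(v)$ has increased by $T$. On $G$, the interval $[\eta,\eta']$ corresponds to running the $\pi$-walk for time $T$ from a vertex $z\notin B$. So, given the past at time $\eta$, the law of $Y_{\eta'}$ is at least $\pi/2$. By~\eqref{eq:psi} and Dynkin's formula, the $\pi$-walk satisfies
\[
\E_z\Big[\sum_uw(u)\ell_T(u)\Big]\leq\psi(z)+T/r\leq2.
\]
The mean local time at each vertex of the path during $[\eta,\eta']$ is at most $T/\pi(y)$. Hence, for large $N_0$ and $N$, the conditional mean of $\eta'-\eta$ is $O(1)$.

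Let $f:H\to[0,1]$, and apply Claim~\ref{cl:maximal} to $Y$ with $s=\sqrt J$. The Dirichlet form of $Y$ is $\EE/m_H(H)$ and its relaxation time is $O(1)$. So
\[
\sum_um_H(u)f^*(u)^2+\EE(f^*)\lesssim m_H(H)/J,
\]
and~\eqref{eq:trace} gives $\pi((f^*)^2)\lesssim1/J$. It follows that from every starting point the event
\[
F=\big\{\eta'\leq a_1J+\sqrt J,\ \ f^*(Y_{\eta'})\leq J^{-1/4}\big\}
\]
has probability at least $p/2-o(1)$. For $t=a_1J+2\sqrt J$, the strong Markov property at $\eta'$ gives $\E_z[f(Y_t)]\geq\P_z(F)(\pi_H(f)-J^{-1/4})$. These estimates are uniform in $z$ and $f$, so
\begin{equation}\label{eq:upper}
d_H(a_1J+2\sqrt J)\leq1-p/2+o(1).
\end{equation}

By~\eqref{eq:lower} and submultiplicativity, the mixing time of $Y$ is at least a constant multiple of $J$. So the product condition holds by Claim~\ref{cl:relax}. But~\eqref{eq:lower} and~\eqref{eq:upper} exclude cutoff, and this contradicts (a).
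\end{proof}

\section{Harmonic measure}\label{sec:harmonic}

Lemma~\ref{lem:nofork} only controls $h$ along typical paths. Because it holds from every starting point, we can upgrade it to a pointwise estimate.

\begin{lemma}\label{lem:holder}
Assume (a). There is $\alpha>0$ such that for all $G\in\GG$, all $\pi$, $x$ and $y$, and all $r\geq4T$, the exit laws of $B_x(r)$ satisfy
\begin{equation}\label{eq:holder}
\|\omega_y-\omega_x\|\lesssim\big(r/k(x,y)\big)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $h:V\to[-1,1]$ be harmonic in $B_x(r)$. For $s\geq r$ let $\tau(s)$ be the exit time of $B_x(s)$, and let
\[
b(s)^2=\max_y\Var_y\big(h(X_{\tau(s)})\big).
\]
The function $b$ is nonincreasing and $b(r)\leq1$. We first show, by the argument of John and Nirenberg, that it decays polynomially.

Fix $s$ with $b=b(s)>0$. Up to time $\tau(s)$ the martingale $h(X_t)$ has jumps of size at most $\sqrt D\,b$. From any starting point it moves by $2b$ with probability at most $1/4$. Iterating,
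\[
\P_y\big(|h(X_{\tau(s)})-h(y)|>j(2+\sqrt D)b\big)\leq4^{-j}\qquad\text{for all }j\geq1.
\]
Write $h-h(y)=h_1+h_2$, where $h_1$ is harmonic in $B_x(s)$ and agrees with
\[
(h-h(y))\,\mathbf 1\{|h-h(y)|\leq Cb\}
\]
outside it. The tail bound lets us choose $C=C(D)$ so that $\E_y[h_2(X_{\tau(s)})^2]\leq b^2/16$. Applying Lemma~\ref{lem:nofork} to $h_1/(Cb)$ with $\epsilon=(4C)^{-2}$ gives $b(Ms)\leq b/4+b/4$. Hence
\[
b(s)\leq2(r/s)^\alpha,\qquad\text{where }\alpha=1/\log_2M.
\]

Now let $y\neq x$ and $s=k(x,y)\geq2r$. Run the walk from $y$ until it hits $x$ or $k_x$ leaves the interval $(s/2,2s)$. This happens no later than $\tau(s/2)$. The final value of $k_x$ is at most $2\Lambda s$, and its mean is at least $s$ because $k_x$ is subharmonic off $x$. So with probability at least $1/(4\Lambda)$ the walk stops at a vertex $y'$ with $y'=x$ or $k(x,y')\geq2s$. At least one such vertex must satisfy
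\[
|h(y')-h(y)|\leq2\sqrt\Lambda\,b(s/2).
\]
Repeating this step we reach $x$, since $k_x$ is bounded. Summing the geometric series gives $|h(y)-h(x)|\lesssim(r/s)^\alpha$. As $h$ was arbitrary, this proves~\eqref{eq:holder}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}} (necessity)]
The estimate~\eqref{eq:holder} follows from (a) by Lemma~\ref{lem:holder}, and from (d) by iterating~\eqref{eq:osc}. We have already seen that (c) implies (a), (b) and (d), and that (b) implies (a). So it suffices to deduce~\eqref{eq:Uk} from~\eqref{eq:holder}.

Let $s=\min\{k(x,y),k(x,z)\}$ and $r=s/C$, where $C$ is a large constant. If $r<4T$, then $k(y,z)\geq T\gtrsim s$. Otherwise, for a suitable choice of $C$, the exit laws $\omega_y$ and $\omega_z$ of $B_x(r)$ are within distance $1/(8\Lambda)$ of $\omega_x$. On the support of $\omega_x$ we have $r/\Lambda\leq k_x\leq r$, and so $r/\Lambda\leq\omega_xk\leq2r$ there by~\eqref{eq:sweep}. Let $\zeta_y=(\omega_x-\omega_y)^+$ and $\zeta_z=(\omega_x-\omega_z)^+$. Since $k$ is positive,
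\[
\omega_yk\omega_z\geq(\omega_x-\zeta_y)k(\omega_x-\zeta_z)\geq\frac r\Lambda-2\cdot\frac{2r}{8\Lambda}=\frac r{2\Lambda}.
\]
On the other hand, two applications of~\eqref{eq:sweep} give $\omega_yk\omega_z\leq k(y,z)+2T\leq3k(y,z)$. Hence $k(y,z)\gtrsim s$, and the theorem is proved.
\end{proof}

\section{Tori and rapidly mixing graphs}\label{sec:tori}

Let $|x-y|$ be the graph distance in $\Z_n^d$, and let $g^0$ be Green's function for the uniform measure. We use the following standard consequences of the local central limit theorem (see~\cite[Chapters~2 and~4]{LL}). For suitable positive constants $c$ and $C$,
\begin{align}
g^0(x,y)&=c\log\frac n{1+|x-y|}+O(1)&&\text{if }d=2,\label{eq:d2}\\
k^0(x,y):=g^0(x,y)+Cn^{2-d}&\asymp(1+|x-y|)^{2-d}&&\text{if }d\geq3.\label{eq:d3}
\end{align}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:examples}}]
Let first $d\geq3$. Fix $\pi$ and set $u=k^0\pi$. By~\eqref{eq:resistance},
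\[
g(x,y)=k^0(x,y)-u(x)-u(y)+\pi(u).
\]
The kernel $k^0$ satisfies~\eqref{eq:Uk} by~\eqref{eq:d3}, so it is enough to prove that $U=\max u\lesssim\theta$. Averaging $g_a-g_z$ over a uniformly chosen $z$ gives
\begin{equation}\label{eq:deviation}
\pi\big(|k^0(a,\cdot)-u(a)|\big)\leq t_*\qquad\text{for all }a.
\end{equation}
We may assume that $U\geq4t_*$. Let $u(x)=U$. By~\eqref{eq:deviation} the set $\{k^0(x,\cdot)\geq U/2\}$ has measure at least $1/2$, and by~\eqref{eq:d3} it lies in a ball of radius $O(U^{-1/(d-2)})$. If $U$ exceeds a small constant, then this ball has bounded size and $\pmax\gtrsim1\gtrsim U$. Otherwise it is covered by boundedly many sets of the form $\{k^0(a,\cdot)\geq2U\}$. One of them has measure bounded below, and~\eqref{eq:deviation} gives $t_*\gtrsim U$.

Next let $d=2$ and $\rho(x,y)=1+|x-y|$. For any four points,
\[
\rho(y,z)\rho(x,a)\leq4\max\{\rho(x,y)\rho(z,a),\ \rho(x,z)\rho(y,a)\}.
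\]
Indeed, by symmetry we may assume that $\rho(x,y)$ is the smallest of the four distances on the right, and then $\rho(y,z)\leq2\rho(x,z)$ and $\rho(x,a)\leq2\rho(y,a)$. By~\eqref{eq:d2}, Claim~\ref{cl:fourpoint} therefore applies with $\delta=O(1)$. It remains to show that $\theta\gtrsim1$ for every $\pi$.

Let $j$ be the smallest radius of a ball of measure at least $1/2$. If $j\leq8$, then $\pmax\gtrsim1$. Otherwise some ball of radius $j/2$, centred at $a$ say, has measure bounded below. By the minimality of $j$, the function $f=(1-|\cdot-a|/j)^+$ vanishes on a set of measure at least $1/2$. Since $\EE(f)\lesssim1$, Claim~\ref{cl:basic}(iii) gives $\trel\gtrsim1$.

For $d=1$ let $\pi\to\delta_0$ with $n$ fixed. By~\eqref{eq:resistance}, $g(a,b)\to a(n-b)/n$ for $0\leq a\leq b<n$, and by~\eqref{eq:aldous} $\theta\to1$. Taking $x=\lfloor n/2\rfloor$, $y=\lfloor\sqrt n\rfloor$ and $z=n-y$ in~\eqref{eq:U} forces $K\gtrsim\sqrt n$. So (c) fails for cycles.

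Finally, assume that $\GG$ satisfies (c). Take $G\in\GG$ and $\pi\propto\deg$, and let $t$ be the mixing time of simple random walk with jump rate $1$. Then $t\gtrsim\operatorname{diam}(G)$ and $T\asymp t/|V|$. For neighbours $u$ and $v$ we have $k(u,u)+k(v,v)\geq R(u,v)\geq1/D$, so $k(u,v)\gtrsim1$ by Claim~\ref{cl:basic}. Induction using~\eqref{eq:Uk} shows that $k(x,y)\gtrsim K^{-j}$ whenever $x$ and $y$ are within distance $2^j$. With $\beta=\log_2K$ we conclude that
\[
t/|V|\asymp\pi(k_x)\gtrsim\operatorname{diam}(G)^{-\beta}\gtrsim t^{-\beta}.
\]
This gives the last assertion with $\alpha=1/(1+\beta)$.
\end{proof}

\end{document}
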